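\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qi}{\Z_{\Q(\sqrt{-d})}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Simplest quartic Thue equations over imaginary quadratic fields]{A short proof for the simplest quartic family of Thue equations over imaginary quadratic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t$ be an integer of an imaginary quadratic field. Earp-Lynch, Faye, Goedhart, Vukusic and Wisniewski showed, with the help of a computer, that for $|t|\geq 100$ all solutions of
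\[
|X^4-tX^3Y-6X^2Y^2+tXY^3+Y^4|\leq 1
\]
in integers of that field are trivial. We give a short, self-contained proof which needs no computer and is valid for $|t|\geq 82$. A single sequence of Pad\'e approximations, divided by an explicit quotient of four factorials, excludes non-trivial solutions of all sizes and types.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Thue \cite{Thue1909}, an irreducible integral binary form of degree at least $3$ takes a given nonzero value at only finitely many integer points. Since the work of Thomas \cite{Thomas1990} on the simplest cubic forms, many such Thue equations have been solved in whole parametrized families. This paper is about the family of simplest quartic forms
\[
F_t(X,Y):=X^4-tX^3Y-6X^2Y^2+tXY^3+Y^4 .
\]

Over the rational integers, the equation $F_t(X,Y)=\pm1$ was solved by Lettl and Peth\H{o} \cite{LettlPetho1995} with linear forms in logarithms. Independently, Chen and Voutier \cite{ChenVoutier1997} solved it for $t\geq 128$ with the hypergeometric method, and Lettl, Peth\H{o} and Voutier \cite{LPV1999} went on to treat inequalities $|F_t(X,Y)|\leq k(t)$.

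Over imaginary quadratic fields, Heuberger \cite{Heuberger2006} applied the hypergeometric method to Thomas' cubic family. Ga\'al, Jadrijevi\'c and Remete \cite{GJR2019} solved $|F_t(X,Y)|\leq 1$ in imaginary quadratic integers when $t\in\Z$. Imaginary quadratic parameters were then treated by Earp-Lynch, Faye, Goedhart, Vukusic and Wisniewski \cite[Theorem 1]{EFGVW2023}. Here and below, $d$ is a positive square-free integer and $\qi\subset\C$ is the ring of integers of $\Q(\sqrt{-d})$.

\begin{knownthm}\label{thm:known}
If $t,x,y\in\qi$ satisfy $|t|\geq 100$ and $|F_t(x,y)|\leq 1$, then one of $x,y$ is zero and the other is zero or a root of unity.
\end{knownthm}

The proof in \cite{EFGVW2023}, which is the only one we know of, first deals with $F_t(X,Y)=0$ and then divides the remaining solutions into three ranges. Small solutions are excluded by a computer search. Solutions up to about $10^{13}$ are excluded with machine-computed series expansions and Pad\'e approximations of two roots of $F_t(X,1)$, following Ziegler \cite{Ziegler2005}. Large solutions are excluded by irrationality measures for these two roots. The measures rest on six quoted lemmas, among them Thue's Fundamentaltheorem and the denominator estimates of \cite[Proposition 2]{LPV1999}.

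We give one argument for all these cases, and it uses none of the quoted results. It is still an instance of the hypergeometric method, and two things make it short.

First, we write $F_t$ as a difference of two fourth powers and apply the Pad\'e approximations directly to the solution. This is how Siegel \cite{Siegel1937} treated the equation $ax^n-by^n=c$; see Akhtari \cite{Akhtari2010} for quartic forms. The four roots of $F_t(X,1)$ then never have to be located or told apart, and the approximation of degree zero takes care of the small solutions.

Second, to get down to $|t|=100$ we have to use that the coefficients of the Pad\'e polynomials share a large factor. Savings of this kind are due to Chudnovsky \cite{Chudnovsky1983}, and they enter \cite{EFGVW2023} through \cite{LPV1999}. It turns out that a sufficient part of the factor is captured by a quotient of four factorials, in the manner of Chebyshev's work on primes \cite{Chebyshev1852}. No information on the distribution of primes is then required. We have not seen this quotient used for this purpose before.

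\section{Results and outline of the paper}\label{sec:results}

We have
\begin{equation}\label{eq:obvious}
F_t(x,0)=F_t(0,x)=x^4
\quad\text{and}\quad
F_t(x,\pm x)=-4x^4 .
\end{equation}
In particular, the pairs $(0,0)$, $(\mu,0)$ and $(0,\mu)$, where $\mu\in\qi$ is a root of unity, satisfy $|F_t(X,Y)|\leq 1$ for every $t$. These are the \emph{trivial solutions}. Our main result is Theorem~\ref{thm:known} with a slightly larger range of parameters.

\begin{thm}\label{thm:main}
Let $t\in\qi$ with $|t|\geq 82$. Then every solution $(x,y)\in\qi^2$ of
\[
|F_t(X,Y)|\leq 1
\]
is trivial.
\end{thm}

The theorem follows at once from a lower bound for all values of $F_t$ other than those in \eqref{eq:obvious}.

\begin{prop}\label{prop:lower}
Let $t\in\qi$ with $|t|\geq 82$ and put $E=(|t|-4)/12$. If $x,y\in\qi$ and $xy(x^2-y^2)\neq0$, then
\[
|F_t(x,y)|>\min\left\{\frac E2\max\{|x|,|y|\}^3,\ \frac{E^2}{42}\right\}.
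\]
\end{prop}

The proposition also applies to larger right hand sides. The following consequence contains Corollaries 1 and 2 of \cite{EFGVW2023}, see Remark~\ref{rem:cors}.

\begin{cor}\label{cor:general}
Let $t\in\qi$ with $|t|\geq 82$ and let $0<M\leq(|t|-4)^2/6048$. Then every solution $(x,y)\in\qi^2$ of $|F_t(X,Y)|\leq M$ satisfies
\[
xy(x^2-y^2)=0
\quad\text{or}\quad
\max\{|x|,|y|\}<3\,(M/|t|)^{1/3}.
\]
\end{cor}

To prove the proposition, we attach to $(x,y)$ a sequence of numbers $\Lambda_0,\Lambda_1,\ldots$, each of which is zero or has absolute value at least $\sqrt2$. The first is nonzero, and no two consecutive ones vanish. If $|F_t(x,y)|$ were too small, then either $\Lambda_0$ or two consecutive terms would have absolute value less than $\sqrt2$. Table~\ref{tab:overview} shows where the steps are carried out.

\begin{table}[h]
\caption{Plan of the proof}\label{tab:overview}
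\begin{tabular}{cl}
\hline
Section & content\\ \hline
\ref{sec:types} & Diagonalize $F_t$ and bound its smallest linear factor.\\
\ref{sec:factor} & Find a common factor of the Pad\'e coefficients.\\
\ref{sec:hypergeom} & Construct and estimate the Pad\'e approximations.\\
\ref{sec:proofOfProp} & Define the numbers $\Lambda_n$ and prove Proposition~\ref{prop:lower}.\\
\ref{sec:proofOfThm} & Deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:general}.\\ \hline
\end{tabular}
\end{table}

\section{Types of solutions}\label{sec:types}

For $t,x,y\in\C$ with $|t|>4$ we set
\[
u=t+4i,\quad v=t-4i,\quad \xi=x+iy,\quad \eta=x-iy,\quad H=\max\{|\xi|,|\eta|\}.
\]
Note that $\eta$ need not be the complex conjugate of $\xi$. From $2x=\xi+\eta$ and $2iy=\xi-\eta$ we get
\begin{equation}\label{eq:H}
H\geq\max\{|x|,|y|\}.
\end{equation}
Since $\xi^4$ and $\eta^4$ are the numbers $(x^4-6x^2y^2+y^4)\pm4i(x^3y-xy^3)$, we have
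\begin{equation}\label{eq:diagonal}
u\eta^4-v\xi^4=8i\,F_t(x,y).
\end{equation}

We fix a holomorphic branch of $z^{1/4}$ on the disc $|z-t|<|t|$ and write $z^{k+1/4}=z^kz^{1/4}$ for $k\in\Z$. This disc contains the segment from $v$ to $u$, and $|z|\geq|t|-4$ on the segment.

The left hand side of \eqref{eq:diagonal} has one linear factor for each fourth root of unity, and one of these factors is small. The root of unity $\zeta$ in the next lemma plays the role of the type of a solution in \cite{EFGVW2023}.

\begin{lem}\label{lem:type}
If $(x,y)\neq(0,0)$, then there is a $\zeta\in\{\pm1,\pm i\}$ such that
\[
|u^{1/4}\eta-\zeta v^{1/4}\xi|\leq\frac{8\,|F_t(x,y)|}{(|t|-4)^{3/4}H^3}.
\]
\end{lem}

\begin{proof}
Let $a,b$ be the numbers $u^{1/4}\eta$ and $v^{1/4}\xi$, ordered so that $|a|\geq|b|$. The order does not affect the claim, because $|a-\zeta b|=|b-\zeta^{-1}a|$. We have $|a|\geq(|t|-4)^{1/4}H>0$. Choose $\zeta$ so that $w=\zeta b/a$ is zero or satisfies $|\arg w|\leq\pi/4$. Then $w$ and $w^2$ have non-negative real parts, and \eqref{eq:diagonal} gives
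\[
8\,|F_t(x,y)|=|a^4-b^4|=|a|^3\,|a-\zeta b|\,|1+w|\,|1+w^2|\geq|a|^3\,|a-\zeta b|.\qedhere
\]
\end{proof}

\section{Finding a common factor}\label{sec:factor}

The coefficients of our approximations will be the positive numbers
\[
c_{n,j}:=8^{n-j}\binom{n+j}{j}\binom{n+1/4}{n-j}
=\binom{n+j}{j}\frac{2^{n-j}}{(n-j)!}\prod_{l=j+1}^{n}(4l+1),
\qquad 0\leq j\leq n.
\]
They are known to be integers (compare \cite[Lemma 2.4]{ChenVoutier1997}). We prove directly that they are integer multiples of the rational number
\[
G_n:=\frac{\fl{N/3}!\,\fl{N/12}!}{\fl{N/4}!\,\fl{N/6}!},
\quad\text{where } N=4n+1,
\]
and that $G_n$ grows exponentially.

\begin{lem}\label{lem:growth}
For all $n\geq0$ we have $G_n\geq(4/3)^{n-1}$.
\end{lem}

\begin{proof}
We have $G_0=G_1=1$. For $m\geq1$, the definition gives
\[
\frac{G_{3m-1}}{G_{3m-2}}=2\cdot\frac{4m-1}{3m-1},\qquad
\frac{G_{3m}}{G_{3m-1}}=\frac23,\qquad
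\frac{G_{3m+1}}{G_{3m}}=\frac{4m+1}{3m+1}.
\]
The first quotient exceeds $8/3$, so the product of the first two exceeds $(4/3)^2$. The product of all three is $\frac43\cdot\frac{16m^2-1}{9m^2-1}>(4/3)^3$. Hence the claim for $n=3m-2$ implies the claim for the next three values of $n$.
\end{proof}

\begin{lem}\label{lem:divides}
For $0\leq j\leq n$ we have $c_{n,j}/G_n\in\Z$.
\end{lem}

\begin{proof}
We show that $\ord_p c_{n,j}\geq\ord_p G_n$ for every prime $p$, using Legendre's formula $\ord_p m!=\sum_q\fl{m/q}$, where $q$ runs through $p,p^2,p^3,\ldots$

\smallskip
\noindent\emph{Case 1:} $p=2$. Since $(2j)!/j!$ is divisible by $2^j$, the integer
\[
n!\,c_{n,j}=\binom{n+j}{2j}\frac{(2j)!}{j!}\,2^{n-j}\prod_{l=j+1}^{n}(4l+1)
\]
is divisible by $2^n$. On the other hand, $\fl{N/4}=n$ and $\ord_2(m!/\fl{m/2}!)=\fl{m/2}$, so
\[
\ord_2(n!\,G_n)=\fl{N/6}+\ord_2(\fl{N/12}!)\leq\fl{N/6}+\fl{N/12}\leq\fl{N/4}=n.
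\]

\smallskip
\noindent\emph{Case 2:} $p$ is odd. Then $\ord_p c_{n,j}=\sum_q(e_q+f_q)$ and $\ord_pG_n=\sum_q\varphi(N/q)$, where
\begin{align*}
e_q&=\fl{(n+j)/q}-\fl{n/q}-\fl{j/q},\\
f_q&=\#\{l: j<l\leq n,\ q\mid 4l+1\}-\fl{(n-j)/q},\\
\varphi(z)&=\fl{z/3}+\fl{z/12}-\fl{z/4}-\fl{z/6}.
\end{align*}
Clearly $e_q\geq0$. Also $f_q\geq0$, because any $q$ consecutive integers include an $l$ with $q\mid4l+1$. The function $\varphi$ has period $12$. It equals $1$ on $[3,4)$, equals $-1$ on $[8,9)$, and vanishes on the rest of $[0,12)$. It therefore suffices to show that $\varphi(N/q)=1$ implies $e_q+f_q\geq1$.

Suppose that $\varphi(N/q)=1$, and let $r,s\in\{0,\ldots,q-1\}$ be the remainders of $n,j$ modulo $q$. The remainder of $N$ modulo $12q$ lies in $[3q,4q)$. So it is also the remainder of $N$ modulo $4q$, which is $4r+1$. Thus $4r+1\geq3q$.

If $r+s\geq q$, then $e_q=1$. Otherwise $(4r+1)+(4s+1)<4q$, and hence
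\[
4s+1<q<3q\leq4r+1 .
\]
As $q$ is odd, one of the numbers $q$ and $3q$ has the form $4k+1$, and then $s<k\leq r$. In particular $n-j=(r-s)+q\fl{(n-j)/q}$. Consequently, all the integers
\[
l=j+(k-s)+hq,\qquad 0\leq h\leq\fl{(n-j)/q},
\]
satisfy $j<l\leq n$. They are congruent to $k$ modulo $q$, so $q\mid4l+1$. This shows that $f_q\geq1$.
\end{proof}

\section{The hypergeometric method}\label{sec:hypergeom}

Recall that $u=t+4i$ and $v=t-4i$. For $n\geq0$ we define
\[
A_n=\frac1{G_n}\sum_{j=0}^nc_{n,j}(-i)^{n-j}u^j,\qquad
B_n=\frac1{G_n}\sum_{j=0}^nc_{n,j}\,i^{n-j}v^j,\qquad
R_n=u^{1/4}A_n-v^{1/4}B_n .
\]
Then $A_n$ and $B_n$ are polynomials in $t$ of exact degree $n$, and $A_0=B_0=1$. By Lemma~\ref{lem:divides} their coefficients lie in $\Z[i]$, and those of $B_n$ are the complex conjugates of those of $A_n$.

Up to normalization, these are the classical Pad\'e approximations to the fourth root. The next two lemmas are versions of standard facts about them (compare \cite[Section 2]{ChenVoutier1997}), and we include the proofs.

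\begin{lem}\label{lem:pade}
Let $|t|>4$ and $n\geq 0$. Then, integrating along the segment,
\[
R_n=\frac{\gamma_n}{G_n}\int_v^u(u-z)^n(z-v)^nz^{-n-3/4}\,dz,
\quad\text{where}\quad
\gamma_n=\frac14\prod_{l=1}^n\left(1-\frac1{16l^2}\right).
\]
\end{lem}

\begin{proof}
Put $\sigma=1/4-n$. The integrand is a linear combination of powers $z^{k+\sigma-1}$ with $k\in\Z$. Let $\Phi$ be the primitive obtained by replacing each of them by $z^{k+\sigma}/(k+\sigma)$. For an integer $m\geq0$, the primitive of $(u-z)^mz^{\sigma-1}$ formed in this way takes at $z=u$ the value
\[
u^{m+\sigma}\sum_{k=0}^m\binom mk\frac{(-1)^k}{k+\sigma}
=\frac{m!\,u^{m+\sigma}}{\sigma(\sigma+1)\cdots(\sigma+m)},
\]
by partial fractions in $\sigma$. Expanding $(z-v)^n=((u-v)-(u-z))^n$, we obtain
\[
\Phi(u)=\sum_{j=0}^n\binom nj(-1)^j(u-v)^{n-j}\,\frac{(n+j)!\,u^{j+1/4}}{\prod_{l=-n}^{j}(l+1/4)}.
\]
Since $\gamma_n=(-1)^n(n!)^{-2}\prod_{l=-n}^n(l+1/4)$ and $v-u=-8i$, this gives
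\[
\gamma_n\Phi(u)=u^{1/4}\sum_{j=0}^n\binom{n+j}{j}\binom{n+1/4}{n-j}(v-u)^{n-j}u^j=G_nu^{1/4}A_n .
\]
The integrand is symmetric in $u$ and $v$, so in the same way $\gamma_n\Phi(v)=G_nv^{1/4}B_n$. The lemma follows by subtraction.
\end{proof}

From now on let $|t|\geq82$ and put
\[
E=\frac{|t|-4}{12},\qquad Q=3(|t|+8)=36(E+1).
\]
Then $E\geq13/2$, and therefore
\begin{equation}\label{eq:QE}
Q<42E<E^3 .
\end{equation}

\begin{lem}\label{lem:estimates}
For all $n\geq0$ we have
\[
\text{\rm(a)}\ \ |B_n|\leq Q^n,\qquad
\text{\rm(b)}\ \ |R_n|\leq\frac{8}{3(|t|-4)^{3/4}E^n},\qquad
\text{\rm(c)}\ \ A_nB_{n+1}\neq A_{n+1}B_n .
\]
\end{lem}

\begin{proof}
(a) We may assume that $n\geq1$. Then $\binom{n+j}{j}\leq2^{n+j-1}$ and $\binom{n+1/4}{n-j}\leq\binom{n+1}{n-j}=\binom{n+1}{j+1}$, so
\[
G_n|B_n|\leq\frac{4^n}{2}\sum_{j=0}^n\binom{n+1}{j+1}4^{n-j}|v|^j\leq\frac{4^n(|v|+4)^{n+1}}{2|v|}.
\]
By Lemma~\ref{lem:growth} and $8\leq|v|\leq|t|+4$, we get $|B_n|\leq\frac23(1+4/|v|)(3|v|+12)^n\leq Q^n$.

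(b) The segment in Lemma~\ref{lem:pade} has length $8$, and on it $|(u-z)(z-v)|\leq16$ and $|z|\geq|t|-4$. With $0<\gamma_n\leq1/4$ and Lemma~\ref{lem:growth} we obtain
\[
|R_n|\leq\frac14\left(\frac34\right)^{n-1}\frac{8\cdot16^n}{(|t|-4)^{n+3/4}}=\frac{8}{3(|t|-4)^{3/4}E^n}.
\]

(c) The expression $W=A_nB_{n+1}-A_{n+1}B_n$ is a polynomial in $t$, and
\[
W=u^{-1/4}R_nB_{n+1}-u^{-1/4}R_{n+1}B_n .
\]
Let $t\to+\infty$ through real values, using the principal fourth root. Substituting $z=t+4i\tau$ in Lemma~\ref{lem:pade}, we see that
\[
t^{n+3/4}R_n\longrightarrow\frac{4i(-16)^n\gamma_n}{G_n}\int_{-1}^1(1-\tau^2)^n\,d\tau\neq0 .
\]
As $B_{n+1}$ has exact degree $n+1$, the term $u^{-1/4}R_nB_{n+1}$ has a finite nonzero limit, while $u^{-1/4}R_{n+1}B_n=O(t^{-2})$. So the polynomial $W$ is a nonzero constant.
\end{proof}

\begin{rem}
Without the division by $G_n$, the rates $E$ and $Q$ would be $(|t|-4)/16$ and $4(|t|+8)$. At $|t|=100$ these are $6$ and $432$, and the inequality $Q<E^3$ would fail. This is the only reason for introducing $G_n$.
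\end{rem}

\section{Proof of Proposition \ref{prop:lower} (lower bound for the form)}\label{sec:proofOfProp}

Let $t,x,y\in\qi$ with $|t|\geq82$ and $xy(x^2-y^2)\neq0$. Take $\zeta$ from Lemma~\ref{lem:type} and set
\[
\Lambda_n=\eta B_n-\zeta\xi A_n\qquad(n\geq0).
\]

\smallskip
\noindent\emph{Step 1: Lower bound for $|\Lambda_n|$.}
By the remarks after the definition of $A_n$ and $B_n$, we can write $A_n=g+ih$ and $B_n=g-ih$ with $g,h\in\Z[t]\subseteq\qi$. Then $\xi A_n=U+iV$ and $\eta B_n=U-iV$, where $U=xg-yh$ and $V=xh+yg$ lie in $\qi$. For $\zeta=1,-1,i,-i$, the number $\Lambda_n$ equals
\[
-2iV,\qquad 2U,\qquad(1-i)(U+V),\qquad(1+i)(U-V),
\]
respectively. Nonzero elements of $\qi$ have absolute value at least $1$, and so
\begin{equation}\label{eq:gap}
\Lambda_n=0\quad\text{or}\quad|\Lambda_n|\geq\sqrt2>\frac43 .
\end{equation}
For $n=0$ we have $(U,V)=(x,y)$, so our assumption on $(x,y)$ gives $\Lambda_0\neq0$. Moreover, $\Lambda_n$ and $\Lambda_{n+1}$ cannot both vanish, since by Lemma~\ref{lem:estimates}(c) this would force $\xi=\eta=0$.

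\smallskip
\noindent\emph{Step 2: Upper bound for $|\Lambda_n|$.}
By the definition of $R_n$,
\[
u^{1/4}\Lambda_n=(u^{1/4}\eta-\zeta v^{1/4}\xi)B_n-\zeta\xi R_n .
\]
We apply Lemma~\ref{lem:type} and Lemma~\ref{lem:estimates}(a),(b). Since $|u|\geq|t|-4=12E$, we find
\[
|\Lambda_n|\leq\frac{2Q^n|F_t(x,y)|}{3EH^3}+\frac{2H}{9E^{n+1}} .
\]
If $\Lambda_n\neq0$ and the second summand is at most $1$, then by \eqref{eq:gap} the first summand exceeds $1/3$. In other words,
\begin{equation}\label{eq:key}
|F_t(x,y)|>\frac{EH^3}{2Q^n}
\quad\text{whenever}\quad
\Lambda_n\neq0\ \text{ and }\ H\leq\frac92E^{n+1}.
\end{equation}

\smallskip
\noindent\emph{Step 3: Choice of $n$.}
Let $k\geq0$ be the least integer with $H\leq\frac92E^{k+1}$. If $k=0$, then \eqref{eq:key} with $n=0$ and \eqref{eq:H} yield
\[
|F_t(x,y)|>\frac E2\max\{|x|,|y|\}^3 .
\]
If $k\geq1$, then $H>\frac92E^k$, and by Step 1 there is an $n\in\{k,k+1\}$ with $\Lambda_n\neq0$. Now \eqref{eq:key} and \eqref{eq:QE} yield
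\[
|F_t(x,y)|>\frac{EH^3}{2Q^{k+1}}
>\frac{729}{16}\cdot\frac EQ\left(\frac{E^3}{Q}\right)^k
>\frac{729}{672}\left(\frac{E^2}{42}\right)^k
>\frac{E^2}{42}.
\]
This proves Proposition~\ref{prop:lower}. \qed

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:general} (resolution of the inequalities)}\label{sec:proofOfThm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|F_t(x,y)|\leq1$ with $(x,y)\neq(0,0)$, so that $\max\{|x|,|y|\}\geq1$. Since $E\geq13/2$, both terms of the minimum in Proposition~\ref{prop:lower} exceed $1$. Hence $xy(x^2-y^2)=0$. By \eqref{eq:obvious}, the case $y=\pm x$ would give $|F_t(x,y)|\geq4$. So one of $x,y$ is zero, and by \eqref{eq:obvious} the other has absolute value $1$. An element of $\qi$ of absolute value $1$ is a root of unity, so $(x,y)$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
The assumption on $M$ says that $M\leq E^2/42$. If $xy(x^2-y^2)\neq0$, then Proposition~\ref{prop:lower} therefore gives
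\[
\max\{|x|,|y|\}^3<\frac{2M}{E}=\frac{24M}{|t|-4}<\frac{27M}{|t|}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:cors}
Fix $C>0$ and $0<\varepsilon<1$. Once $|t|$ exceeds an effectively computable bound, both $M=C|t|$ and $M=|t|^{2-\varepsilon}$ are allowed in Corollary~\ref{cor:general}. For $M=C|t|$ it follows that a solution with $\min\{|x|,|y|\}\geq3C^{1/3}$ has $y=\pm x$ and $4|x|^4\leq C|t|$. For $M=|t|^{2-\varepsilon}$ and large $|t|$ we have $3(M/|t|)^{1/3}\leq(M/4)^{1/4}$, so in view of \eqref{eq:obvious} every solution has $\min\{|x|,|y|\}\leq(|t|^{2-\varepsilon}/4)^{1/4}$. These are Corollaries 1 and 2 of \cite{EFGVW2023}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Akhtari2010}
S.~Akhtari.
\newblock The method of Thue--Siegel for binary quartic forms.
\newblock {\em Acta Arith.}, 141(1):1--31, 2010.

\bibitem{Chebyshev1852}
P.~L. Chebyshev.
\newblock M\'emoire sur les nombres premiers.
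\newblock {\em J. Math. Pures Appl.}, 17:366--390, 1852.

\bibitem{ChenVoutier1997}
J.~H. Chen and P.~Voutier.
\newblock Complete solution of the Diophantine equation $X^2+1=dY^4$ and a related family of quartic Thue equations.
\newblock {\em J. Number Theory}, 62(1):71--99, 1997. arXiv:1401.5450.

\bibitem{Chudnovsky1983}
G.~V. Chudnovsky.
\newblock On the method of Thue--Siegel.
\newblock {\em Ann. of Math. (2)}, 117(2):325--382, 1983.

\bibitem{EFGVW2023}
B.~Earp-Lynch, B.~Faye, E.~G. Goedhart, I.~Vukusic, and D.~P. Wisniewski.
\newblock On a simple quartic family of Thue equations over imaginary quadratic number fields.
\newblock {\em Acta Arith.}, 208(4):355--389, 2023. Statements are numbered as in arXiv:2303.15243.

\bibitem{GJR2019}
I.~Ga\'al, B.~Jadrijevi\'c, and L.~Remete.
\newblock Simplest quartic and simplest sextic Thue equations over imaginary quadratic fields.
\newblock {\em Int. J. Number Theory}, 15(1):11--27, 2019.

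\bibitem{Heuberger2006}
C.~Heuberger.
\newblock All solutions to Thomas' family of Thue equations over imaginary quadratic number fields.
\newblock {\em J. Symbolic Comput.}, 41(9):980--998, 2006.

\bibitem{LettlPetho1995}
G.~Lettl and A.~Peth\H{o}.
\newblock Complete solution of a family of quartic Thue equations.
\newblock {\em Abh. Math. Sem. Univ. Hamburg}, 65:365--383, 1995.

\bibitem{LPV1999}
G.~Lettl, A.~Peth\H{o}, and P.~Voutier.
\newblock Simple families of Thue inequalities.
\newblock {\em Trans. Amer. Math. Soc.}, 351(5):1871--1894, 1999.

\bibitem{Siegel1937}
C.~L. Siegel.
\newblock Die Gleichung $ax^n-by^n=c$.
\newblock {\em Math. Ann.}, 114:57--68, 1937.

\bibitem{Thomas1990}
E.~Thomas.
\newblock Complete solutions to a family of cubic Diophantine equations.
\newblock {\em J. Number Theory}, 34(2):235--250, 1990.

\bibitem{Thue1909}
A.~Thue.
\newblock \"Uber Ann\"aherungswerte algebraischer Zahlen.
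\newblock {\em J. Reine Angew. Math.}, 135:284--305, 1909.

\bibitem{Ziegler2005}
V.~Ziegler.
\newblock On a family of cubics over imaginary quadratic fields.
\newblock {\em Period. Math. Hungar.}, 51(2):109--130, 2005.

\end{thebibliography}

\end{document}
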